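\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[An irrational threefold that is rational at all places]{An elementary example of an irrational threefold\\ that is rational at all places}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E08. Secondary: 14G12, 14J20.}

\begin{document}

\begin{abstract}
We give a smooth intersection of two quadrics in \(\P^5_\Q\) that is rational over every completion of \(\Q\) and modulo every odd prime, but not over \(\Q\). Three explicit lines account for all places, and congruences modulo \(3\) and \(4\) exclude a rational line. Frei and Ji stated this result for a different pair of quadrics. We show that their threefold is not \(\Q_2\)-rational, so the change of equations is necessary.
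\end{abstract}

\maketitle

\section{Introduction}

Can a smooth projective variety over \(\Q\) be rational over \(\R\) and over every \(\Q_p\) without being rational over \(\Q\)?

For curves the Hasse principle for conics rules this out. For surfaces it happens, as shown by Coray--Tsfasman \cite[Example 3.3]{CoT}; further examples among surfaces and tori are due to Kunyavskii \cite{Ku}. Frei--Ji \cite{FJ} took up the question for threefold intersections of two quadrics, and their main theorem \cite[Theorem 1]{FJ} asserts that a specific such threefold is an example.

\emph{That theorem is false as stated}: it fails at the prime \(2\) (Theorem~\ref{thm:FJ} below). We prove that all of its conclusions hold for a different pair of quadrics, by an argument that can be checked by hand.

\begin{theorem}\label{thm:main}
Let \(\mathcal Y\subset\P^5_{\Z,[u:v:w:x:y:z]}\) be the common zero scheme of
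\begin{align*}
R_1&=(u+4v)v+(w+4x)x-y^2,\\
R_2&=u(v-4u)+w(x+17w)-z^2,
\end{align*}
and let \(Y=\mathcal Y\times_\Z\Q\). Then \(Y\) is a smooth projective threefold. It is unirational over \(\Q\), rational over \(\R\) and over \(\Q_p\) for every prime \(p\), and \emph{not} rational over \(\Q\). Moreover, \(\mathcal Y\times_\Z\F_p\) is \(\F_p\)-rational for every prime \(p\neq2\).
\end{theorem}

The second theorem settles each assertion of \cite[Theorem 1]{FJ} for the equations given there.

\begin{theorem}\label{thm:FJ}
Let \(\mathcal X\subset\P^5_\Z\) be the common zero scheme of the Frei--Ji quadrics
\begin{align*}
Q_1&=uv+uw-4vw+2vz+2wz+x^2-2xz+y^2-z^2,\\
Q_2&=uv-uw+uy-2v^2+2vx-2wy+2wz+2xz.
\end{align*}
Then \(X=\mathcal X\times_\Z\Q\) is a smooth projective threefold, and:
\begin{enumerate}
\item \(X\) is \emph{not} rational over \(\Q_2\), and hence not over \(\Q\).
\item \(X\) is unirational over \(\Q\) and rational over \(\R\). For every odd prime \(p\), it is rational over \(\Q_p\), and \(\mathcal X\times_\Z\F_p\) is \(\F_p\)-rational.
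\end{enumerate}
\end{theorem}

We follow Frei--Ji in using the criterion of Hassett--Tschinkel \cite{HT} and Benoist--Wittenberg \cite{BW}, which turns rationality into the existence of a line. The task is then to make the Hasse principle fail for lines. In \cite{FJ}, rational lines are excluded through the arithmetic of a genus \(2\) Jacobian, using computer calculations of Bruin--Stoll \cite{BS} and Fisher--Yan \cite{FY}. The \(p\)-adic lines are sought with Lang's theorem, Hensel's lemma, and further computation at the bad primes.

The proof of Theorem~\ref{thm:main} needs none of this. We write down lines on \(Y\) over \(\Q(\sqrt{17})\), \(\Q(\sqrt{-1})\), and \(\Q(\sqrt{-17})\), and use the classical observation that every completion of \(\Q\) contains one of these fields. On the other hand, a rational line would have a sign attached to it by each of the two quadrics. The signs must agree by a congruence modulo \(4\), and must differ by a congruence modulo \(3\).

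The signs come from an integral form of a classical fact: the lines on a split quadric threefold form a \(\P^3\), on which the Pl\"ucker embedding is the Veronese embedding. Drawing square classes from the singular members of a pencil of quadrics is also the idea behind second descents on elliptic curves; see Cassels \cite{Ca}.

\section{Intersections of two quadrics in \(\P^5\) and their lines}\label{sec:background}

Let \(k\) be a field of characteristic \(\neq2\), and let \(V\subset\P^5_k\) be cut out by two quadratic forms with Gram matrices \(M_1,M_2\). The proof of Theorem~\ref{thm:main} quotes only the following three general results.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item \cite[Proposition 2.1]{Re} \(V\) is a smooth threefold if and only if \(\det(\lambda M_1-\mu M_2)\) is a nonzero binary form with six distinct zeros in \(\P^1(\bar k)\).
\item \cite[Proposition 2.3]{CTSSD} If \(k\) has characteristic \(0\) and \(V\) is a smooth threefold with a \(k\)-point, then \(V\) is \(k\)-unirational.
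\item \cite[Theorem A]{BW} If \(V\) is a smooth threefold, then \(V\) is \(k\)-rational if and only if it contains a line defined over \(k\).
\end{enumerate}
\end{theorem}

On a parametrized line, the coordinates become linear forms in two variables \(s,t\). For two such forms \(g=\alpha s+\beta t\) and \(h=\gamma s+\delta t\), put
\[[g,h]=\alpha\delta-\beta\gamma=h(-\beta,\alpha).\]
The next lemma produces the signs mentioned in the introduction. We count \(0\) as a square.

\begin{lemma}\label{lem:squares}
Let \(g_1,g_2,h_1,h_2,\ell\in\Z s+\Z t\) satisfy \(g_1g_2+h_1h_2=\ell^2\), and suppose that \(g_1,g_2,h_1,h_2\) span \(\F_ps+\F_pt\) for every prime \(p\). Put \(m_{ij}=[g_i,h_j]\). Then:
\begin{enumerate}
\item \(4m_{11}m_{22}=([g_1,g_2]+[h_1,h_2])^2\);
\item \(\gcd(m_{11},m_{12},m_{21},m_{22})=1\);
\item either all four \(m_{ij}\) are squares, or all four are negatives of squares.
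\end{enumerate}
\end{lemma}

\begin{proof}
Write \(G=[g_1,g_2]\) and \(H=[h_1,h_2]\). Any four binary linear forms satisfy
\[\disc(g_1g_2+h_1h_2)=(G+H)^2-4m_{11}m_{22}.\]
Indeed, a linear substitution in \(s,t\) multiplies both sides by the square of its determinant, so it suffices to check this polynomial identity when \(g_1=s\) and \(h_1=t\). With \(g_2=\alpha s+\beta t\) and \(h_2=\gamma s+\delta t\), it then reads \((\beta+\gamma)^2-4\alpha\delta=(\beta-\gamma)^2-4(\alpha\delta-\beta\gamma)\).

Since \(\disc(\ell^2)=0\), this identity and the one with \(h_1,h_2\) exchanged give
\[4m_{11}m_{22}=(G+H)^2,\qquad 4m_{12}m_{21}=(G-H)^2.\]
This proves (1). If a prime \(p\) divides every \(m_{ij}\), then \(2p\) divides \(G+H\) and \(G-H\), so \(p\) divides \(G\) and \(H\). All six brackets of \(g_1,g_2,h_1,h_2\) then vanish modulo \(p\), against the hypothesis. This proves (2).

Evaluating \(g_1g_2+h_1h_2=\ell^2\) at the zero of \(g_i\), and at the zero of \(h_j\), gives
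\[m_{i1}m_{i2}=[g_i,\ell]^2,\qquad m_{1j}m_{2j}=[h_j,\ell]^2.\]
So the product of any two of the \(m_{ij}\) is a square. The nonzero \(m_{ij}\) therefore share one signed squarefree part, which is \(\pm1\) by (2).
\end{proof}

\section{The example: proof of Theorem~\ref{thm:main}}\label{sec:example}

The Gram matrices of \(R_1,R_2\) are block diagonal, and
\[\det(\lambda M_1-\mu M_2)=-\tfrac1{16}\lambda\mu(\lambda^2-66\lambda\mu+\mu^2)(\lambda^2+270\lambda\mu+\mu^2).\]
The six zeros are distinct, and \([0:1:0:0:2:0]\in Y(\Q)\). By Theorem~\ref{thm:quoted}(1) and (2), \(Y\) is a smooth \(\Q\)-unirational threefold.

\subsection{Rationality at all places and modulo odd primes}

Let \(k\) be \(\R\), or \(\Q_p\) for any \(p\), or \(\F_p\) for odd \(p\). Then some \(D\in\{17,-1,-17\}\) is a nonzero square in \(k\). For \(\R\) and \(\Q_2\) take \(D=17\), and for \(p=17\) take \(D=-1\). For any other \(p\), the three Legendre symbols have product \(1\), so one of them equals \(1\).

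Define \(e,e'\in k^6\) by the corresponding row of the table:
\[
\begin{array}{r|l|l}
D&\qquad\quad e&\qquad\qquad e'\\ \hline
17&(0,1,0,0,2,0)&(0,0,1,0,0,\sqrt{17})\\
-1&(0,0,0,1,2,0)&(1,0,0,0,0,2\sqrt{-1})\\
-17&(0,0,0,1,2,0)&(4,-1,0,0,0,2\sqrt{-17})
\end{array}
\]
Substitution gives \(R_1(se+te')=R_2(se+te')=0\), so \(e,e'\) span a line on \(\mathcal Y_k=\mathcal Y\times_\Z k\). Since \(\mathcal Y_k\) may be singular when \(k\) is finite, we check directly that projection from this line is birational.

Write \(R_1=q_1-y^2\) and \(R_2=q_2-z^2\). The forms \(q_1,q_2\in k[u,v,w,x]\) have rank \(4\), so they are irreducible. They are not proportional, since only \(q_1\) involves \(v^2\). Hence \(k(u,v,w,x)(\sqrt{q_1},\sqrt{q_2})\) has degree \(4\) over \(k(u,v,w,x)\). The homogeneous coordinate ring of \(\mathcal Y_k\), which is free over \(k[u,v,w,x]\) on \(1,y,z,yz\), thus embeds in this field. So \(\mathcal Y_k\) is integral.

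Let \(b_i\) be the polar form of \(R_i\). A vector \(se+te'+\xi\) is a zero of \(R_1\) and \(R_2\) exactly when
\[s\,b_i(e,\xi)+t\,b_i(e',\xi)+R_i(\xi)=0\qquad(i=1,2).\]
This is a linear system in \(s,t\), whose determinant \(\Delta\) is a quadratic form on \(k^6/\langle e,e'\rangle\). At \(\xi=(0,0,0,0,1,1)\) the matrix of the system is diagonal, with nonzero entries \(-2y(e)\) and \(-2z(e')\). So \(\Delta\neq0\), and the projection is an isomorphism over the nonempty open set \(\{\Delta\neq0\}\subset\P^3_k\). Therefore \(\mathcal Y_k\) is \(k\)-rational.

\subsection{Irrationality over \(\Q\)}

By Theorem~\ref{thm:quoted}(3), we must show that \(Y\) contains no \(\Q\)-line. Suppose that \(\P(W)\) is one, and parametrize it by a basis of the lattice \(W\cap\Z^6\). The six coordinates become elements of \(\Z s+\Z t\) with no common zero in \(\P^1(\F_p)\), for any \(p\). By the equations of \(\mathcal Y\), a common zero of \(u,v,w,x\) is also a zero of \(y\) and \(z\). So \(u,v,w,x\) already span \(\F_ps+\F_pt\), and Lemma~\ref{lem:squares} applies to both
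\[(g_1,g_2,h_1,h_2,\ell)=(u+4v,\ v,\ w+4x,\ x,\ y)\quad\text{and}\quad(u,\ v-4u,\ w,\ x+17w,\ z).\]
Put \(a=[u,w]\), \(b=[u,x]\), \(c=[v,w]\), \(d=[v,x]\). The two matrices \((m_{ij})\) are
\[
A=\begin{pmatrix}a+4b+4c+16d&b+4d\\ c+4d&d\end{pmatrix},\qquad
B=\begin{pmatrix}a&b+17a\\ c-4a&d+17c-4b-68a\end{pmatrix}.
\]
By Lemma~\ref{lem:squares}(2), \(\gcd(a,b,c,d)=1\). In both cases \([g_1,g_2]+[h_1,h_2]=[u,v]+[w,x]\), so Lemma~\ref{lem:squares}(1) gives
\begin{equation}\label{eq:diagonal}
A_{11}A_{22}=B_{11}B_{22}.
\end{equation}
Exchanging \(s\) and \(t\) negates every bracket. By Lemma~\ref{lem:squares}(3), we may therefore assume that the entries of \(A\) are squares, and two cases remain.

\smallskip
\emph{Case 1: the entries of \(B\) are negatives of squares.} Modulo \(4\),
\[A\equiv\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad B\equiv\begin{pmatrix}a&a+b\\c&c+d\end{pmatrix}.\]
The entries of \(A\) lie in \(\{0,1\}\) modulo \(4\), and those of \(B\) lie in \(\{0,-1\}\). Comparing first columns gives \(a\equiv c\equiv0\). Comparing second columns then gives \(b\equiv d\equiv0\). This contradicts \(\gcd(a,b,c,d)=1\).

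\smallskip
\emph{Case 2: the entries of \(B\) are squares.} Modulo \(3\), all entries of \(A\) and \(B\) lie in \(\{0,1\}\), and
\[A_{11}+A_{22}+B_{11}+B_{22}=-66a+21c+18d\equiv0.\]
So either none or exactly three of these four diagonal entries are \(\equiv1\). By \eqref{eq:diagonal} it cannot be exactly three. Thus all four vanish modulo \(3\), which gives \(a\equiv d\equiv b+c\equiv0\). Since \(b\equiv A_{12}\) and \(c\equiv A_{21}\) lie in \(\{0,1\}\), we get \(b\equiv c\equiv0\). This again contradicts \(\gcd(a,b,c,d)=1\), and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
By \cite[Theorem 1.1]{Wa}, the variety of lines \(F_1(Y)\) is a torsor under the Jacobian of the genus \(2\) curve \(C\) of the pencil, with \(2[F_1(Y)]=[\mathbf{Pic}^1_C]\). Here \(C\) has rational Weierstrass points, so \(F_1(Y)\) has order \(2\) in the Tate--Shafarevich group. Frei--Ji aimed instead at a class of order \(4\), whose nontriviality can be read off from \(\mathbf{Pic}^1_C\); compare \cite[Remark 8]{FJ}.
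\end{remark}

\section{The Frei--Ji threefold: proof of Theorem~\ref{thm:FJ}}\label{sec:FJ}

This section is independent of Section~\ref{sec:example}. For the Gram matrices of \(Q_1,Q_2\) one has
\[f(t)=-\det(M_1-tM_2)=-t^6-3t^5+2t^4+3t^3-3t^2-3t-2,\]
and the discriminant of \(f\) is the prime \(p_0=149743897\) (cf.\ \cite[Section 3]{FJ}). In particular \(X\) is a smooth threefold.

\subsection{The prime \(2\)}

Expanding both sides shows that
\begin{equation}\label{eq:seven}
Q_1-Q_2=(2w-y)(u-y-4w)+(x-v-2z)^2+(v-z-2w)^2+(2w-z)^2-7z^2.
\end{equation}
The six linear forms on the right are independent, so \(Q_1-Q_2\) is the orthogonal sum of a hyperbolic plane and the diagonal form \(\langle1,1,1,-7\rangle\). The latter is anisotropic over \(\Q_2\): modulo \(8\) it is a sum of four squares, and such a sum is divisible by \(8\) only if all four are even. So \(Q_1-Q_2\) is nondegenerate of Witt index \(1\) over \(\Q_2\), and its zero locus contains no \(\Q_2\)-line. Neither does \(X\). Part (1) now follows from Theorem~\ref{thm:quoted}(3).

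\begin{remark}
The step that fails in \cite[Section 3.2]{FJ} is the use of Hensel's lemma at \(2\). The scheme of lines is given there by six equations in eight variables. The partial derivatives of \(Q_1,Q_2\) with respect to \(x\) and \(z\) are all even, so four of the eight columns of the Jacobian matrix of these equations vanish modulo \(2\). Its rank is thus at most \(4\), whereas Hensel's lemma requires rank \(6\). The general existence criterion \cite[Corollary 7]{FJ} does not depend on this step.
\end{remark}

\subsection{The other places}

The point \([1:0:0:0:0:0]\) lies on \(X\), so \(X\) is \(\Q\)-unirational. The line joining it to \([0:r:-r:r+1:-2r:2r^2-r]\) lies on \(X\) whenever \(4r^4-6r^2-4r-1=0\). This quartic has a real root, so \(X\) is \(\R\)-rational.

Let \(p\) be odd and \(X_p=\mathcal X\times_\Z\F_p\). We show that \(X_p\) is a rational threefold whose smooth locus contains an \(\F_p\)-line. This suffices. The normal bundle \(N\) of such a line has rank \(2\) and degree \(0\) and embeds in \(\mathcal O(1)^{4}\), so \(H^1(N)=0\). The scheme of lines of \(\mathcal X\) is then smooth over \(\Z_p\) at this point, so the line lifts and \(X\) is \(\Q_p\)-rational.

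If \(p\neq p_0\), then \(X_p\) is smooth. Its variety of lines is a torsor under an abelian surface \cite[Theorem 1.1]{Wa}, and every such torsor over a finite field has a rational point \cite{La}. So \(X_p\) contains an \(\F_p\)-line, and it is rational by Theorem~\ref{thm:quoted}(3).

Let \(p=p_0\). As \(p\) divides \(\disc f\) exactly once, \(f\) has one double root and four simple roots modulo \(p\). Let \(t_0\in\Z\) lift the double root. The reduction \(q\) of \(Q_1-t_0Q_2\) has rank \(5\); otherwise \(p^2\mid f(t_0)\) and \(p\mid f'(t_0)\), which would force \(p^2\mid\disc f\). Choose coordinates \(x_0,\dots,x_5\) over \(\F_p\) with \(q=q(x_1,\dots,x_5)\). Since \(\det(q+\tau Q_2)\) is nonzero and divisible by \(\tau^2\), the form \(Q_2\) involves \(x_0\) but has no \(x_0^2\) term. We may thus arrange that \(Q_2=x_0x_1+q'(x_1,\dots,x_5)\). Then
\[\det(q+\tau Q_2)=-\tfrac14\tau^2\det\bigl((q+\tau q')|_{x_1=0}\bigr),\]
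and the last determinant has four distinct nonzero roots. So in \(\P^4\), the quadric surface \(S=\{x_1=q=0\}\) is smooth, and \(E=S\cap\{q'=0\}\) is a smooth curve of genus \(1\). By the Hasse bound, \(E\) has an \(\F_p\)-point \(P\).

The open set \(\{x_1\neq0\}\) of \(X_p\) is isomorphic to an open set of the smooth quadric threefold \(T=\{q=0\}\subset\P^4\). The hyperplane section \(\{x_1=0\}\) of \(X_p\) is the cone over \(E\). Hence \(X_p\) is smooth away from the vertex of this cone and birational to \(T\), which is rational because it contains \(P\).

Finally, \(T\) contains \(p+1\) lines over \(\F_p\) through \(P\), and at most two of them lie in \(S\). On any other one, \(x_1\) is a nonzero linear form vanishing at \(P\), so it divides \(q'\). Setting \(x_0=-q'/x_1\) lifts this line to an \(\F_p\)-line on \(X_p\) that misses the vertex. \qed

\end{document}
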